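\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\les}{\lesssim}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hP}{\dot P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp thresholds for compressible Navier-Stokes]{Light cone estimates and sharp thresholds for the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small global solutions of the barotropic compressible Navier-Stokes equations in the critical spaces $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$, $2\le p<2d$. Under a low-frequency condition, we prove global well-posedness with a space-time bound for $p<\frac{8d}{d-1}$, and a uniform bound in the critical space for $p\le\frac{8d-4}{d-1}$. Both ranges are optimal, whatever condition is imposed on the low frequencies. We also find the threshold low-frequency regularity, for the first bound when $d\ge3$ and for the second when $d\ge2$. The proof uses weighted estimates for the heat-wave semigroup, which come from a monotonicity property of waves on light cones.
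\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a viscous gas, a sound wave of small frequency $\lambda$ travels a distance $\lambda^{-2}$ before it is damped. This is many wavelengths, so the wave can focus. In this paper we show that focusing determines how far the small data theory in critical $L^p$ spaces extends, and we construct function spaces which reach the resulting thresholds.

\subsection{Compressible Navier-Stokes equations}

Let $d\ge2$. The density $\rho=1+a$ and the velocity $u$ solve
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\qquad t>0,\ x\in\R^d,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)-\mathcal Au+\nabla P(\rho)=0,\\
&(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}
We use the usual normalization: $P$ is smooth, $P'(1)=1$, and $\mathcal A=\mu\Delta+(1-\mu)\nabla\Div$ with $\mu>0$. With the momentum $m=\rho u$, the pair $U=(a,m)$ satisfies
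\begin{equation}\label{CNSm}
\partial_ta+\Div m=0,\qquad \partial_tm-\mathcal Am+\nabla a=-\Div F_1-\mathcal AF_2,
\end{equation}
where $F=F(U)=(F_1,F_2)$ is given by
\[
F_1=\frac{m\otimes m}{1+a}+\big(P(1+a)-P(1)-a\big)\mathrm{Id},\qquad F_2=\frac{am}{1+a}.
\]

\subsection{Heat-wave semigroup estimates}

Let $G(t)$ be the semigroup of the linear part of \eqref{CNSm}. On the low frequencies of the acoustic component it behaves like $e^{t\Delta/2\pm itD}$, $D=\sqrt{-\Delta}$. From the fixed-time estimates of Miyachi \cite{Mi} and Peral \cite{Pe}, Guo-Song-Yang \cite{GSY} derived, for $k\le0$ and $r\ge2$,
\begin{equation}\label{fixed}
\|G(t)\hP_kf\|_{L^r}\les e^{-c4^kt}(1+2^kt)^{(d-1)(\frac12-\frac1r)}\|f\|_{L^r}.
\end{equation}
Chen-Guo \cite{CG} reduced the loss in \eqref{fixed} by taking $L^2$ norms in time and using local smoothing. In an iteration based on Lebesgue norms, such a loss is incurred at every application of Duhamel's formula. We will construct spaces in which the iteration loses nothing. A loss occurs only once, when we return to Lebesgue norms.

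\subsection{Main results and strategy of proof}

The critical space for \eqref{CNS} is
\[
\X_p=\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}.
\]
By a \emph{solution} we mean one with $(a,u)\in C_t\X_p$, $u\in L^1_t\dot B^{d/p+1}_{p,1}$ and $\inf\rho>0$ on compact time intervals. For $1<p<2d$, solutions exist locally and are unique (Danchin \cite{D14}), and they depend continuously on the data \cite{GYZ}. The problem is ill-posed for $p\ge2d$ \cite{CMZ15,IO}.

The global results assume that a quantity of the form
\begin{equation}\label{delta}
\delta=\|(a_0,m_0)^\ell\|_{\dot B^s_{q,1}}+\|(a_0,u_0)\|_{\X_p}
\end{equation}
is small, where $f^\ell$ and $f^h$ are the low and high frequency parts of $f$. The case $q=2$, $s=\frac d2-1$, with $u_0$ in place of $m_0$, is due to Danchin \cite{D00} for $p=2$. It was extended to $p\le\min(4,\frac{2d}{d-2})$, $p<2d$, in \cite{CD,CMZ10,H}. Fang-Zhang-Zi \cite{FZZ} used Strichartz estimates to allow some $s>\frac d2-1$, with the low-frequency condition imposed on the acoustic part only. For $d=3$, Guo-Song-Yang \cite{GSY} reached all $p<6$, with $s=\frac7q-3$, and raised the problem of reaching $p<2d$ in higher dimensions. The widest range known to us is that of Chen-Guo \cite{CG}:
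\begin{equation}\label{CGrange}
2\le q\le p\le2q,\qquad q<\tfrac{3d}{d-1},\qquad p<2d,\qquad s<\tfrac{3d}{2q}-\tfrac{d+1}2.
\end{equation}
It gives $p<\min(2d,\frac{6d}{d-1})$.

The resolution norms of \cite{GSY,CG} control
\[
\|(a,u)\|_{X_p}=\|(a,u)^\ell\|_{\widetilde L^\infty\dot B^{d/p}_{p,1}\cap L^2L^\infty}
+\|a^h\|_{\widetilde L^\infty\dot B^{d/p}_{p,1}\cap L^1\dot B^{d/p}_{p,1}}
+\|u^h\|_{\widetilde L^\infty\dot B^{d/p-1}_{p,1}\cap L^1\dot B^{d/p+1}_{p,1}},
\]
and the solutions constructed there also stay small in $\X_p$. These two properties turn out to have different thresholds. Let $\kappa=1$ if $d\ge3$ and $\kappa=\frac12$ if $d=2$. Set
\[
p^*=\frac{8d}{d-1},\quad s^*(q)=\frac{2d-1+\kappa}q-\frac{d+1}2,\qquad
p_*=\frac{8d-4}{d-1},\quad s_*(q)=\frac{2d-1}q-\frac{d+1}2 .
\]

\begin{theorem}\label{thm1}
Let $d\ge2$, $2\le q\le p<2d$, $p<p^*$ and $s<s^*(q)$. If $\delta$ in \eqref{delta} is sufficiently small, then \eqref{CNS} has a unique global solution, and
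\begin{equation}\label{bound1}
\|(a,u)\|_{X_p}\le C\delta.
\end{equation}
If in addition $s\le s_*(q)$, and either $p<p_*$ or $2<q<p=p_*$, then
\begin{equation}\label{bound2}
\sup_{t\ge0}\|(a,u)(t)\|_{\X_p}\le C\delta.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge2$, $2\le q\le p<2d$ and $s\in\R$.
\begin{enumerate}
\item Suppose $p\ge p^*$ or $s>\frac{2d}q-\frac{d+1}2$. Then there are $\eta>0$ and Schwartz data with arbitrarily small $\delta$ that have no global solution with $\|(a,u)\|_{X_p}\le\eta$.
\item Suppose $p>p_*$ or $s>s_*(q)$. Then there is a sequence of Schwartz data with $\delta\to0$ whose solutions are global and satisfy $\sup_t\|(a,u)(t)\|_{\X_p}\to\infty$.
\end{enumerate}
In both parts, under the hypothesis on $p$ one can take $a_0=0$ and $u_0^\ell=0$.
\end{theorem}

\begin{remark}
For $2\le p<2d$, some low-frequency condition yields \eqref{bound1} if and only if $p<p^*$, and some condition yields \eqref{bound2} if and only if $p\le p_*$. Thus the whole range $p<2d$ is attained exactly when $d\le5$ for \eqref{bound1}, and exactly when $d\le4$ for \eqref{bound2}. In particular, the theorem of \cite{CG} cannot be extended to all $p<2d$ when $d\ge6$. The case $q=p$, $s=d/p$ of Theorem \ref{thm2} shows that smallness in $\X_p$ alone gives neither bound.
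\end{remark}

\begin{remark}
Both parts of Theorem \ref{thm1} apply throughout \eqref{CGrange}. The restriction $p\le2q$ is removed, and the condition on $s$ is weaker in every dimension. For example, when $d=q=3$, \cite{GSY} requires $s\le-\frac23$ and \cite{CG} requires $s<-\frac12$. We obtain \eqref{bound1} for $s<0$, and \eqref{bound2} exactly for $s\le-\frac13$.
\end{remark}

\begin{remark}
We do not decide \eqref{bound1} for $s^*(q)\le s\le\frac{2d}q-\frac{d+1}2$, which is a single value when $d\ge3$. Nor do we decide \eqref{bound2} for $p=p_*$ and $q\in\{2,p\}$. Theorem \ref{thm2}(1) is an instability statement and does not assert blow-up.
\end{remark}

We keep the framework of \cite{GSY,CG}. It uses the momentum at low frequency (see also \cite{HZ}), Haspot's effective velocity \cite{H} at high frequency, and, in \cite{CG}, $L^2$ norms in time. The new ingredient is the low-frequency space. We use $L^2_{t,x}$ norms whose weight is a negative power of the distance to a backward light cone. They have three properties:
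\begin{itemize}
\item the wave flow satisfies estimates without loss in them;
\item they are stable under multiplication by bounded functions;
\item weighted norms of the data and forcing control the solution at the vertex.
\end{itemize}
The supremum over all cones is a substitute for $L^\infty$, and we interpolate it with $L^2$. No local smoothing estimate is needed. Cone weights are familiar from \cite{GLS,Al}, and the identity behind our estimate uses the $r^2$-weighted multiplier of Dafermos-Rodnianski \cite{DR}.

Theorem \ref{thm2} combines the classical focusing examples for the wave equation with a high-to-low frequency transfer in the spirit of Bourgain-Pavlovi\'c \cite{BP}. A rapidly damped shear flow emits a long sound wave, which focuses much later.

\medskip\noindent{\bf Notations and definitions.}

$\bullet$ $\jb x=1+|x|$, $\|\cdot\|_r=\|\cdot\|_{L^r(\R^d)}$ and $L^bL^r=L^b_tL^r_x$. The spaces $\widetilde L^b\dot B^\sigma_{p,1}$ are the Chemin-Lerner spaces. $\mathbb P$ is the Leray projector and $\mathbb Q=\mathrm{Id}-\mathbb P$. The \emph{acoustic part} of $U=(a,m)$ is $Z=(a,\mathbb Qm)$. The letter $M$ denotes a large fixed integer.

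$\bullet$ Fix a radial cutoff $\chi$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Let $P_{<k}=\chi(2^{-k-j_0}D)$, $\hP_k=P_{<k+1}-P_{<k}$, $f^\ell=P_{<0}f$ and $f^h=f-f^\ell$. The integer $j_0$ is fixed in Proposition \ref{high}, and all other constants may depend on it.

$\bullet$ $B^\sigma=\dot B^\sigma_{p,1}$ and $\|f\|_{\cB}=\sum_k2^{kd/p}\min(1,2^k)\|\hP_kf\|_p$. For $2\le p<2d$, Bony's decomposition gives (see \cite[Chapter 2]{BCD})
\begin{align}
\|fg\|_{B^\sigma}&\les\|f\|_{B^{d/p}}\|g\|_{B^\sigma},\qquad\sigma\in\{\tfrac dp-1,\tfrac dp\},\label{prod}\\
\|fg\|_{\cB}&\les\|f\|_\infty\|g\|_{\cB}+\|g\|_\infty\|f\|_{\cB}.\label{tame}
\end{align}
We also use the Chemin-Lerner version of \eqref{prod}, and the standard composition estimates in $B^{d/p}$ and $\cB\cap L^\infty$.

\section{Weighted space-time estimates for the heat-wave semigroup}

We begin with a mean value inequality for waves on backward cones.

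\begin{lemma}\label{cone}
Let $v$ be a smooth solution of $\partial_t^2v=\Delta v$ whose Cauchy data vanish on $\{||x|-R|<L\}$. Then, for $T>0$,
\[
\int_0^T\int_{|x|=R-t}|v|^2\,dS\,dt\le\frac1L\int_0^{T+L/2}\|v(t)\|_2^2\,dt .
\]
\end{lemma}

\begin{proof}
If $R\le L$, the left side vanishes by finite speed of propagation. Let $R>L$. By orthogonality we may assume $v=r^{-(d-1)/2}\psi(t,r)Y(x/r)$, where $r=|x|$, $\psi$ is real, and $Y$ is a normalized spherical harmonic of degree $l$. In the coordinates $y=t+r$, $z=t-r$, the equation is
\[
(y-z)^2\psi_{yz}+\nu\psi=0,\qquad \nu=l(l+d-2)+\tfrac{(d-1)(d-3)}4 .
\]
For $|y-R|<L$ put $b(y)=\min(y,2T-R)$ and
\[
J(y)=\int_{-y\le z\le b(y)}\psi^2\,dz .
\]
The function $\psi$ vanishes near $z=-y$. At the axis $z=y$, both $\psi^2$ and $r^2\psi_y^2$ are $O(r^{d-1})$. Hence $J$ is locally Lipschitz and, when $b(y)>-y$,
\[
\nu J'(y)=-\int_{-y}^{b(y)}(y-z)^2\partial_z(\psi_y^2)\,dz
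=-(y-z)^2\psi_y^2\Big|_{z=b(y)}-2\int_{-y}^{b(y)}(y-z)\psi_y^2\,dz\le0 .
\]
If $\nu=0$, then $\psi_y=0$ in this region and $J$ is constant. In all cases $J$ is monotone on $(R-L,R+L)$, so
\[
J(R)\le \frac1L\int_{R-L}^{R+L}J(y)\,dy.
\]
Now $J(R)$ is twice the left side of the claim. Also $dy\,dz=2\,dt\,dr$, and $0\le t\le T+L/2$ in the region of integration. The lemma follows.
\end{proof}

From now on, $E(t)$ denotes any of the operators
\[
\mathrm{Id},\qquad\cos tD,\qquad\partial_jD^{-1}\sin tD.
\]
They are contractions on $L^2$ and enlarge supports by at most $t$. We recall the local energy estimate
\begin{equation}\label{LE}
\int_\R\int_{|x|\le L}|e^{itD}f|^2dx\,dt\les L\|f\|_2^2 .
\end{equation}
It follows from Plancherel's theorem in $t$ and the bound $\int_{|x|\le L}|\widehat{g\,dS}|^2\les L\|g\|^2_{L^2(S^{d-1})}$ of \cite{AH}.

\begin{lemma}\label{weighted}
Let $0<\beta<1$. Let $\phi(t,x)=|x|+t-t_0$ with $t_0\in\R$, or let $\phi(t,x)=|x|$. Then, uniformly in $t_0$ and $\lambda,T>0$,
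\[
\int_0^T\int\jb{\lambda\phi(t,x)}^{-\beta}|E(t)f|^2dx\,dt\les T\int\jb{\lambda\phi(0,x)}^{-\beta}|f|^2dx .
\]
\end{lemma}

\begin{proof}
By scaling we take $\lambda=1$. For $i,l\ge0$, let $\Omega_i(t)=\{x:2^i\le\jb{\phi(t,x)}<2^{i+1}\}$ and $f_l=1_{\Omega_l(0)}f$. We claim that
\begin{equation}\label{block}
\int_0^T\int_{\Omega_i(t)}|E(t)f_l|^2\les T\min(1,2^{i-l})\|f_l\|_2^2 .
\end{equation}
This is clear for $l\le i+4$. For $l\ge i+5$, the left side vanishes unless $T\ge2^{l-3}$, which we now assume.

If $E=\mathrm{Id}$, each point of $\Omega_l(0)$ lies in $\Omega_i(t)$ for a time $O(2^i)$, and \eqref{block} follows. If $E\ne\mathrm{Id}$ and $\phi=|x|$, we use \eqref{LE}. In the remaining case we mollify $f_l$, apply Lemma \ref{cone} with $L=2^{l-2}$, and integrate over $|R-t_0|\le2^{i+1}$. This proves \eqref{block}.

The lemma now follows from Young's inequality on $\ell^2$, since $2^{\beta n/2}\min(1,2^{-n/2})$ is summable over $n\in\mathbb Z$.
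\end{proof}

We next define the spaces. Fix $0<\ep<\frac18$ and let $\beta=1-2\ep$. For $k\le0$, let $\mathcal W_k$ consist of all the weights
\begin{equation}\label{W}
W(t,x)=2^{(2d-\beta)j}\jb{2^j\phi(t,x-x_0)}^{-\beta}\jb{4^j(x-x_0)}^{-d-1},\qquad j\le k,\quad x_0\in\R^d,
\end{equation}
with $\phi$ as in Lemma \ref{weighted}. The integral $\int\big||x|-b\big|^{-\beta}\jb x^{-d-1}dx$ is bounded uniformly in $b\in\R$, and $\phi$ is Lipschitz. Therefore
\begin{equation}\label{Wprop}
\int W(t,x)\,dx\les1,\qquad W(t,x)\le\jb{2^k(x-y)}^{d+2}W(t,y).
\end{equation}
Splitting $f$ along cubes of side $T$, and using Lemma \ref{weighted} and finite speed of propagation, we get
\begin{equation}\label{Wflow}
\int_\tau^{\tau+T}\|W(t)^{\frac12}E(t-\tau)f\|_2^2\,dt\les T\jb{4^kT}^{d+1}\|W(\tau)^{\frac12}f\|_2^2,\qquad W\in\mathcal W_k.
\end{equation}

Let $I$ range over the intervals $4^{-k}[n,n+1)$, $n\ge0$. Set $N^2_k=L^1L^2$, $S^2_k=L^2L^2$ and
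\begin{align*}
\|f\|_{N_k^\infty}&=\sum_I\sup_{W\in\mathcal W_k}\|W^{\frac12}f\|_{L^1_IL^2},\\
\|f\|_{S_k^\infty}&=\Big(\sum_I\sup_{W\in\mathcal W_k}\|W^{\frac12}f\|^2_{L^2_IL^2}\Big)^{\frac12}+2^{k(\frac{d-1}2+\ep)}\|f\|_{L^2L^\infty}.
\end{align*}
For $2<r<\infty$, let $S_k^r$ be the Calder\'on product:
\[
\|f\|_{S_k^r}=\inf\big\{\max(\|g\|_{S^2_k},\|h\|_{S_k^\infty}):\ |f|\le |g|^{\frac2r}|h|^{1-\frac2r}\big\}.
\]
Define $N_k^r$ in the same way. All these spaces are Banach lattices, on which spatial convolution with an $L^1$ kernel is bounded. By Calder\'on's theorem \cite{Ca}, the product $Y_0^{1-\vartheta}Y_1^\vartheta$ of two Banach function lattices equals the complex interpolation space $[Y_0,Y_1]_\vartheta$ when $Y_0$ has order continuous norm. Thus linear estimates interpolate between $r=2$ and $r=\infty$.

\begin{lemma}\label{spaces}
Let $2\le r\le\infty$ and $j,k\le0$.
\begin{enumerate}
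\item $\|f\|_{N^r_k}\les\|f\|_{L^1L^r}$, and $2^{k(\frac{d-1}2+\ep)(1-\frac2r)}\|f\|_{L^2L^r}\les\|f\|_{S_k^r}\les\|f\|_{L^2L^r}$.
\item $\|f\|_{N_k^r}\les\max(1,2^{(d+2)(k-j)})\|f\|_{N_j^r}$.
\item If $v=v(t)$, then $\|vf\|_{N_k^r}\le\|v\|_{L^2_t}\|f\|_{S_k^r}$.
\item If $0\le\alpha\le1$ and $\tilde r=r/(1+\alpha)\ge2$, then
\[
\big\||f|^2\big\|_{N_k^{\tilde r}}\les2^{-\alpha k(\frac{d-1}2+\ep)}\|f\|_{L^2L^\infty}^{1-\alpha}\|f\|_{S_k^r}^{1+\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (1)--(3) for $r=2$, where they are clear, and for $r=\infty$. Then (1) follows from \eqref{Wprop}, and (3) from the Cauchy-Schwarz inequality. For $k\le j$, (2) holds because the families of weights and the intervals are nested. For $k>j$, every weight in $\mathcal W_k$ is at most $2^{2d(k-j)}$ times a weight in $\mathcal W_j$, and every interval of length $4^{-j}$ splits into $4^{k-j}$ intervals of length $4^{-k}$.

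For (4), suppose $|f|\le|g|^{2/r}|h|^{1-2/r}$. Then
\[
|f|^2\le\|f(t)\|_\infty^{1-\alpha}\|h(t)\|_\infty^\alpha\,|g|^{2/\tilde r}|h|^{1-2/\tilde r},
\]
and we apply (3).
\end{proof}

We write $\Pi_k$ for any matrix Fourier multiplier with symbol $\pi(2^{-k}\xi)$, where $\pi$ lies in a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. As in \cite{GSY}, we factor out the wave group. For $k\le0$,
\begin{equation}\label{factor}
G(t)\Pi_k=\sum_EH_E(t)E(t),\qquad|H_E(t,x)|\les e^{-c4^kt}2^{kd}\jb{2^kx}^{-M}.
\end{equation}
Here $H_E(t,x)$ is the kernel of $H_E(t)$, and $e^{c4^kt}H_E(t)$ is again of the form $\Pi_k$.

Indeed, $G(t)=e^{\mu t\Delta}$ on divergence-free momenta. On the acoustic part the eigenvalues are
\[
\lambda_\pm=-\tfrac12|\xi|^2\pm i|\xi|\sqrt{1-|\xi|^2/4}.
\]
For small $\xi$, the eigenprojections are symbols of order zero, and $\lambda_\pm\mp i|\xi|$ is a symbol of order two with real part $-|\xi|^2/2$. This gives \eqref{factor} for $k\le-C$, with no term $E=\mathrm{Id}$ in the acoustic part. For the finitely many other $k$, the symbol and its derivatives decay exponentially in $t$, and we use only $E=\mathrm{Id}$.

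For $E\neq\mathrm{Id}$, stationary phase bounds the kernel of $H_E(t)E(t)$ by
\begin{equation}\label{kernel}
Ce^{-c4^kt}2^{kd}\jb{2^kt}^{-\frac{d-1}2}\jb{2^k(|x|-t)}^{-M}.
\end{equation}
Integration and interpolation with $L^2$ recover \eqref{fixed}. Define
\[
\sigma_\gamma(r)=\frac{2d-1+\gamma}r-\frac{d-1}2 .
\]
Then $s_*=\sigma_0-1$, $s^*=\sigma_\kappa-1$, and $\sigma_0(p_*/2)=\sigma_1(p^*/2)=0$.

\begin{proposition}\label{linear}
Let $k\le0$, $2\le r\le\infty$, and
\[
U(t)=G(t)\Pi_kg+2^k\int_0^tG(t-\tau)\Pi_kf(\tau)\,d\tau,\qquad Y=2^{-k}\|g\|_r+\|f\|_{N_k^r}.
\]
Let $Z$ be the acoustic part of $U$. Then
\begin{align}
\|U\|_{S^r_k}&\les Y,\label{lin1}\\
2^{k\frac dr}\|U\|_{L^2L^r}+2^{k(\frac dr-1)}\|U\|_{L^\infty L^r}&\les2^{k(\sigma_0(r)-\ep(1-\frac2r))}Y,\label{lin2}\\
\|Z\|_{L^2L^\infty}&\les2^{k(\sigma_\kappa(r)-\ep)}Y.\label{lin3}
\end{align}
\end{proposition}

\begin{proof}
The exponents are affine in $1/r$, so we only treat the two endpoints.

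{\bf Case 1.} $r=2$. Estimates \eqref{lin1} and \eqref{lin2} follow from $\|G(t)\Pi_k\|_{L^2\to L^2}\les e^{-c4^kt}$. Define $b$ by $\frac1b=\frac\kappa2-\ep$. Then $b>2$ and $\frac1b<\frac{d-1}4$, so we have the Strichartz estimate \cite[Chapter 8]{BCD}
\[
\|e^{itD}\Pi_kg\|_{L^bL^\infty}\les2^{k(\frac d2-\frac1b)}\|g\|_2 .
\]
By \eqref{factor} and H\"older's inequality in $t$, the acoustic part of $G(t)\Pi_kg$ has $L^2L^\infty$ norm $\les2^{k(d/2-1+1/b)}\|g\|_2$. Minkowski's inequality gives \eqref{lin3}.

{\bf Case 2.} $r=\infty$. First let $g=0$. Since the norm of $N^\infty_k$ is a sum over intervals, we may assume that $f$ is supported in one interval $I$. Let $I_n=I+n4^{-k}$, $n\ge0$. By \eqref{Wprop}, $H_E(t-\tau)$ has norm $O(e^{-c4^k(t-\tau)})$ on $L^2(W(t)dx)$. Hence \eqref{Wflow} and Minkowski's inequality give, with a smaller $c$,
\[
\|W^{\frac12}U\|_{L^2_{I_n}L^2}\les e^{-cn}\|W^{\frac12}f\|_{L^1_IL^2}\le e^{-cn}Y,\qquad W\in\mathcal W_k.
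\]

Next fix $(t_0,x_0)$. Take $W$ as in \eqref{W} with $j=k$, where $\phi=|x|$ if $E=\mathrm{Id}$ and $\phi=|x|+t-t_0$ otherwise. By \eqref{factor}, \eqref{kernel} and the Cauchy-Schwarz inequality, for $\tau\le t_0$,
\[
\big|[H_E(t_0-\tau)E(t_0-\tau)f(\tau)](x_0)\big|\les e^{-c4^k(t_0-\tau)}\,2^{\frac{kd}2}\,2^{-k(d-\frac\beta2)}\|W(\tau)^{\frac12}f(\tau)\|_2 .
\]
The weight is the same for all $\tau$. Integrating in $\tau$, we find
\[
\|U\|_{L^\infty_{I_n}L^\infty}\les e^{-cn}2^k2^{-k(\frac{d-1}2+\ep)}Y.
\]
Summation in $n$ proves all three estimates. The term $G(t)\Pi_kg$ is treated in the same way, since $\|W(0)^{1/2}g\|_2\les\|g\|_\infty$.
\end{proof}

\section{A priori estimates}

Assume the hypotheses of Theorem \ref{thm1}. Increasing $s$ weakens the smallness condition, so we may suppose that
\[
s+1=\sigma_\gamma(q),\qquad\sigma_\gamma(q/2)>0,\qquad 0\le\gamma<\kappa .
\]
Under the hypotheses for \eqref{bound2} we have $q<p_*$, and we take $\gamma=0$.

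We use four pairs $(r_i,n_i)$. They describe the low-frequency data, their square, the high frequencies, and their square:
\[
(r_1,n_1)=(q,\sigma_\gamma(q)),\quad n_2=\sigma_\gamma(r_2),\quad(r_3,n_3)=(p,-d),\quad(r_4,n_4)=(\max(2,\tfrac p2),\ep).
\]
If $n_1>0$, we take $r_2=q$. Otherwise $q>4$, and we take $r_2\in(q/2,q)$ with $n_2>0$. Define
\[
\|f\|_{N_k}=\inf_{f=f^1+\dots+f^4}\sum_i2^{kn_i}\|f^i\|_{N_k^{r_i}},
\]
and define $S_k$ likewise. The hypothesis $p<p^*$ gives $\sigma_\kappa(r_4)>0$; for $d=2$ this follows from $p<4$. So there is $c_0>0$ such that $n_i\le\sigma_\kappa(r_i)-\ep-c_0$ for all $i$ and all small $\ep$.

The remaining parameters are chosen in the following order.
\begin{itemize}
\item Take $\bar p\in(p,\infty)$ with $c_0(1-p/\bar p)\ge(d+p)/\bar p$.
\item If $s\ge\frac dq-1$, put $\theta=0$. Otherwise put $\theta=d/(2\bar p)$, enlarging $\bar p$ so that $s\le\frac dq-1-\theta$.
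\item Take $\ep$ small in terms of all the preceding parameters.
\end{itemize}
Note that $\theta>0$ if $n_1\le0$, and also if $\gamma=0$ and $q>2$.

Let $(a,u)$ be a solution on $[0,T]$ with Schwartz data. We assume that it is \emph{smooth}, meaning continuous with values in $B^{N}_{2,1}\times B^{N-1}_{2,1}$, $N=d+10$. Functions are extended by zero for $t>T$. We write $U(0)$ for the data, and
\[
U_k=\hP_kU\quad(k<0),\qquad U_0=U^h.
\]
Let $\delta_k=2^{ks}\|U_k(0)\|_q$ for $k\le-3$, and $\delta_k=\|U_k(0)\|_p$ for $k=-2,-1$. In this section we only assume
\begin{equation}\label{data}
\sum_{k<0}\delta_k+\|(a_0,u_0)\|_{\X_p}\les\delta .
\end{equation}
Let $\mathcal H$ be the sum of the two high-frequency terms in $\|(a,u)\|_{X_p}$, and set
\[
\mathcal Y=\sum_{k<0}\|\hP_kF\|_{N_k},\qquad
\mathcal V=\sum_{k<0}2^{k(d/\bar p-\theta)}\|U_k\|_{L^2L^{\bar p}},\qquad
\cX=\delta+\mathcal Y+\mathcal V+\mathcal H .
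\]
We assume $\cX\ll1$ throughout the section.

Apply Proposition \ref{linear} to \eqref{CNSm} with each of the four exponents, and use Bernstein's inequality. Since $\sigma_0(r_i)-\ep-n_i\ge-1$, we obtain
\begin{equation}\label{lowlin}
\sum_{k<0}\Big(\|U_k\|_{S_k}+2^{k\frac dp}\|U_k\|_{L^\infty L^p}+2^{k(\frac dp+1)}\|U_k\|_{L^2L^p}+2^{-c_0k}\|Z_k\|_{L^2L^\infty}\Big)\les\delta+\mathcal Y .
\end{equation}
Interpolating the last two terms, and using the choice of $\bar p$, we also have
\begin{equation}\label{Zbar}
\sum_{k<0}\|Z_k\|_{L^2L^{\bar p}}\les\delta+\mathcal Y.
\end{equation}

\subsection{Estimates for $(u^\ell,m^h)$}

\begin{proposition}\label{transfer}
We have $\|(a,u)\|_{X_p}+\|(a,u,m)\|_{L^2(\cB\cap L^\infty)}\les\cX$.
\end{proposition}

\begin{proof}
By \eqref{lowlin} and the definition of $\mathcal V$, $U^\ell$ is $O(\cX)$ in $\widetilde L^\infty B^{d/p}\cap L^2(\cB\cap L^\infty)$. Together with $\mathcal H$, this bounds $a$. From $u^\ell=m^\ell-(au)^\ell$, \eqref{prod} and \eqref{tame}, we get
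\begin{align*}
\|u^\ell\|_{\widetilde L^\infty B^{d/p}}&\les\cX+\cX\big(\|u^\ell\|_{\widetilde L^\infty B^{d/p}}+\|u^h\|_{\widetilde L^\infty B^{d/p-1}}\big),\\
\|u\|_{L^2(\cB\cap L^\infty)}&\les\cX+\cX\|u\|_{L^2(\cB\cap L^\infty)} .
\end{align*}
We absorb the small terms, and then apply \eqref{tame} to $m=u+au$.
\end{proof}

\subsection{Estimates for $(a^h,u^h)$}

\begin{proposition}\label{high}
We have $\mathcal H\les\delta+\cX^2$.
\end{proposition}

\begin{proof}
The velocity solves $\partial_tu-\mathcal Au+\nabla a=g$, where
\[
g=-u\cdot\nabla u-\tfrac a{1+a}\mathcal Au-\nabla K(a)
\]
and $K$ is smooth with $K(0)=K'(0)=0$. With the effective velocity $w=\mathbb Qu+\nabla(-\Delta)^{-1}a$ of \cite{H}, we have
\begin{gather*}
(\partial_t-\mu\Delta)\mathbb Pu=\mathbb Pg,\qquad
(\partial_t-\Delta)w=\mathbb Q(g+au)+w-\nabla(-\Delta)^{-1}a,\\
\partial_ta+u\cdot\nabla a+a=-\Div w-a\Div u .
\end{gather*}
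Apply $\hP_k$, $k\ge0$. Use the heat estimate for the first two equations and the $L^p$ energy estimate for the third. The linear terms on the right of the equation for $w$ gain a factor $2^{-2j_0}$, and we fix $j_0$ large enough to absorb them. This gives
\begin{align*}
\mathcal H\les\delta&+\int_0^T\|\Div u\|_\infty\|a^h\|_{B^{d/p}}\,dt+\sum_{k\ge0}2^{k(\frac dp-1)}\|\hP_k(g+au)\|_{L^1L^p}\\
&+\sum_{k\ge0}2^{k\frac dp}\Big(\|\hP_k(a\Div u)\|_{L^1L^p}+\|[u\cdot\nabla,\hP_k]a\|_{L^1L^p}\Big).
\end{align*}
We use the commutator estimate \cite[Lemma 2.100]{BCD}
\[
\sum_k2^{kd/p}\|[v\cdot\nabla,\hP_k]b\|_p\les\|\nabla v\|_{B^{d/p}}\|b\|_{B^{d/p}}.
\]

The terms $au$ and $K(a)$ are $O(\cX^2)$ in $L^1\cB$, by \eqref{tame} and Proposition \ref{transfer}. In the other terms we split $u=u^\ell+u^h$.

If a factor $u^h$ is present, we put it in $L^1(B^{d/p+1}\cap B^{d/p-1})$. The other factor goes in $L^\infty B^{d/p}$, or in $L^\infty B^{d/p-1}$ in the case of $u^h\cdot\nabla u^h$. In the integral and in the commutator, the pair $(u^\ell,a^h)$ is handled by $\nabla u^\ell\in L^\infty B^{d/p}$ and $a^h\in L^1B^{d/p}$.

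There remain
\[
u^\ell\cdot\nabla u^\ell,\qquad\tfrac a{1+a}\mathcal Au^\ell,\qquad a\Div u^\ell,\qquad u^\ell\cdot\nabla a^\ell,\qquad u^\ell\cdot\nabla\hP_0a^\ell .
\]
The first four are $O(\cX^2)$ in $L^1\cB$, because both factors are $O(\cX)$ in $L^2(\cB\cap L^\infty)$. The last is $O(\cX^2)$ in $L^1L^p$.
\end{proof}

\subsection{Estimates for $(a^\ell,m^\ell)$}

\begin{proposition}\label{low}
We have $\mathcal Y\les\cX^2$ and $\mathcal V\les\delta+\cX^2$.
\end{proposition}

Since our spaces are lattices, pointwise bounds on the nonlinearity are enough. Let $v_k(t)=\sum_{j\le k}\|U_j(t)\|_\infty$ and $x_j=\|U_j\|_{S_j}$. By Proposition \ref{transfer}, $U^h$ is $O(\cX)$ in $L^2(L^p\cap L^\infty)$. Hence \eqref{lowlin}, Lemma \ref{spaces}(1) and the definition of $\mathcal V$ give
\begin{equation}\label{xv}
\sum_{j\le0}x_j\les\cX,\qquad\|v_k\|_{L^2_t}\les2^{\theta k}\cX\quad(k\le0).
\end{equation}

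\begin{lemma}\label{para}
For $k<0$ we have $\hP_kF=\hP_k(F_k'+F_k'')$, where
\[
|F_k'|\les v_k\sum_{j\le0}2^{-M|j-k|}|U_j|,\qquad|F_k''|\les\Big(\sum_{k<j\le0}|U_j|\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $U_{\le k}=\sum_{j\le k}U_j$ and $U_{>k}=U-U_{\le k}$. Both $a$ and $v_k$ are uniformly $O(\cX)$. Put
\[
F_k''=F(U)-F(U_{\le k})-DF(U_{\le k})U_{>k}.
\]
Where $|U_{>k}|\le1$, its bound follows from Taylor's formula. Elsewhere it follows from $|F(U)|\les|U|^2$.

By Meyer's telescoping argument (see \cite[Chapter 2]{BCD}), $F-F_k''=\sum_{j\le0}A_jU_j$, where
\[
A_j=\int_0^1DF(U_{\le j-1}+\tau U_j)\,d\tau\quad(j\le k),\qquad A_j=DF(U_{\le k})\quad(j>k).
\]
Since $DF(0)=0$, we have $\|\nabla^nA_j\|_\infty\les2^{n\min(j,k)}v_k$ for $0\le n\le M$. If $|j-k|\ge10$, we may replace $A_j$ by $(1-P_{<\max(j,k)-5})A_j$ without changing $\hP_k(A_jU_j)$. The new coefficient is $O(2^{-M|j-k|}v_k)$. The resulting sum is $F_k'$.
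\end{proof}

Choose decompositions $U_j=\sum_{i=1}^4U_j^i$ such that
\[
2^{jn_i}\|U_j^i\|_{S_j^{r_i}}\les x_j,\qquad|U_j^i|\le|U_j|.
\]
To obtain the second property, start with a nearly optimal decomposition and restrict $U_j$ to the set where the $i$-th piece is the largest. By Lemma \ref{para}, $F'_k+F''_k$ splits into eight pieces, dominated by constant multiples of
\[
L_k^i=v_k\sum_{j\le0}2^{-M|j-k|}|U_j^i|,\qquad Q_k^i=\Big(\sum_{k<j\le0}|U_j^i|\Big)^2,\qquad 1\le i\le4.
\]

\begin{lemma}\label{bil}
For each $i$,
\begin{equation}\label{Lest}
\sum_{k<0}2^{k(n_i-\theta)}\|L_k^i\|_{N_k^{r_i}}\les\cX^2.
\end{equation}
Suppose that $0\le\alpha\le1$, $r=r_i/(1+\alpha)\ge2$, and
\begin{equation}\label{cond}
n>0,\qquad n\ge(1+\alpha)n_i+\alpha\big(\tfrac{d-1}2+\ep\big)-(1-\alpha)\theta .
\end{equation}
Then $\sum_{k<0}2^{kn}\|Q_k^i\|_{N_k^r}\les\cX^2$.
\end{lemma}

\begin{proof}
Estimate \eqref{Lest} follows from Lemma \ref{spaces}(2),(3) and \eqref{xv}, as $M$ is large. By Lemma \ref{spaces}(4), \eqref{xv} and \eqref{cond},
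\[
2^{jn}\big\||U_j^i|^2\big\|_{N_j^r}\les\cX^{1-\alpha}x_j^{1+\alpha}\les\cX x_j.
\]
Also $Q_k^i\les\sum_{j>k}2^{n(j-k)/2}|U_j^i|^2$. Hence Lemma \ref{spaces}(2) gives
\[
2^{kn}\|Q_k^i\|_{N_k^r}\les\cX\sum_{j>k}2^{-n(j-k)/2}x_j,
\]
and we sum in $k$.
\end{proof}

To check \eqref{cond}, we will use the identity
\begin{equation}\label{ident}
(1+\alpha)\sigma_\gamma(r)+\alpha\tfrac{d-1}2=\sigma_\gamma\big(\tfrac r{1+\alpha}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{low}]
The terms $L_k^i$ are covered by \eqref{Lest}.

For $Q_k^1$ and $Q_k^2$ we take $(r,n)=(r_2,n_2)$. Then either $\alpha=0$, or $0<\alpha<1$ and $\theta>0$. In both cases \eqref{cond} follows from \eqref{ident}, since $\ep$ is small.

For $Q_k^3$ and $Q_k^4$ we take $(r,n)=(r_4,n_4)$. If $i=3$, the last expression in \eqref{cond} is negative. If $i=4$, then $\alpha=0$. This proves $\mathcal Y\les\cX^2$.

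The acoustic part of $\mathcal V$ is bounded by \eqref{Zbar}. The remaining part $\mathbb Pm$ solves a heat equation. By Lemma \ref{para} and \eqref{xv},
\begin{align*}
\|\hP_k\mathbb Pm\|_{L^2L^{\bar p}}&\les2^{-k}\|\hP_km_0\|_{\bar p}+\|F'_k+F''_k\|_{L^1L^{\bar p}}\\
&\les2^{-k}\|\hP_km_0\|_{\bar p}+\cX\sum_{j\le0}\min(1,2^{M(j-k)})\|U_j\|_{L^2L^{\bar p}} .
\end{align*}
Multiply by $2^{k(d/\bar p-\theta)}$ and sum. Since $d/\bar p>\theta$, the last term contributes $O(\cX^2)$. The data contribute $O(\delta)$. Indeed, if $\theta>0$ we use $s\le\frac dq-1-\theta$, and if $\theta=0$ we use $\|m_0\|_{B^{d/p-1}}\les\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secproof}

{\bf Step 1. Smooth data.} Consider Schwartz data satisfying \eqref{data}. They have a smooth local solution. It can be continued as long as $\|a\|_\infty$ stays small and $\int(\|u\|_\infty^2+\|\nabla u\|_\infty)\,dt$ is finite. This follows from Gronwall's lemma, since the tame transport and heat estimates give, for $e=\|a\|_{B^N_{2,1}}+\|u\|_{B^{N-1}_{2,1}}$,
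\[
e(t)+\int_0^t\|u\|_{B^{N+1}_{2,1}}\les e(0)+\int_0^t\Big((1+\|u\|^2_\infty+\|\nabla u\|_\infty)\,e+\|a\|_\infty\|u\|_{B^{N+1}_{2,1}}\Big).
\]

Since $n_4>0$ and $d/\bar p>\theta$, we have $\mathcal Y\les\|F\|_{L^1L^{r_4}}$ and $\mathcal V\les\|U\|_{L^2L^{\bar p}}$. The same bounds hold on subintervals. Thus $\cX$ is finite and continuous in $T$, and it is $O(\delta)$ at $T=0$. Propositions \ref{high} and \ref{low} give $\cX\les\delta+\cX^2$ as long as $\cX\ll1$. Hence $\cX\les\delta$. By Proposition \ref{transfer}, the solution is global and satisfies \eqref{bound1}.

\smallskip
{\bf Step 2. The uniform bound.} Assume the hypotheses for \eqref{bound2}, so that $\gamma=0$. By $u^\ell=m^\ell-(au)^\ell$ and \eqref{prod}, it suffices to prove
\begin{equation}\label{goal}
\sum_{k<0}2^{k(d/p-1)}\|U_k(t)\|_p\les\delta .
\end{equation}
The free evolution satisfies \eqref{goal} by \eqref{fixed}. By \eqref{lin2}, a piece $f_k$ of $F'_k+F_k''$ contributes at most $C\sum_k2^{kn}\|f_k\|_{N_k^r}$, provided that
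\begin{equation}\label{good}
2\le r\le p,\qquad n\le\sigma_0(r)-\ep(1-\tfrac2r).
\end{equation}

If $q=2$, then $p<p_*$, and all four pairs $(r_i,n_i)$ satisfy \eqref{good}. So \eqref{goal} follows from the proof of Proposition \ref{low}.

Now let $q>2$, so that $\theta>0$. The pairs $(r_i,n_i-\theta)$ satisfy \eqref{good}, because $\sigma_0(r_4)\ge0$. Thus \eqref{Lest} handles the terms $L_k^i$. For $Q_k^1$ and $Q_k^2$, we apply Lemma \ref{bil} with $(r,n)=(r_2,n_2-\ep)$; condition \eqref{cond} holds by \eqref{ident}, since $\alpha<1$. If $p<p_*$, the pair $(r_4,n_4)$ satisfies \eqref{good}, and this handles $Q_k^3$ and $Q_k^4$.

It remains to treat these two terms when $p=p_*$. Then $r_4=p/2>4$ and $\sigma_0(r_4)=0$. For $Q_k^4$ we take $\alpha=\frac12$, $r=\frac23r_4$ and $n=\sigma_0(r)-\ep=\frac{d-1}4-\ep$. Then \eqref{cond} holds if $6\ep\le\theta$.

Finally, $Q_k^3\le Q:=(\sum_{j\le0}|U_j^3|)^2$. Lemma \ref{spaces}(1) gives $\|U_j^3\|_{L^2L^p}\les x_j$, so $\|Q\|_{L^1L^{r_4}}\les\delta^2$. Since $(d-1)(\frac12-\frac1{r_4})=\frac d{r_4}$, estimate \eqref{fixed} bounds the contribution to \eqref{goal} by
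\[
C\int_0^t\sum_{k<0}\big(2^k+4^k(t-\tau)\big)^{d/r_4}e^{-c4^k(t-\tau)}\|Q(\tau)\|_{r_4}\,d\tau\les\delta^2 .
\]
Here the sum in $k$ is bounded uniformly in $t-\tau$.

\smallskip
{\bf Step 3. General data.} We use the usual compactness argument (compare \cite[Chapter 10]{BCD}). Consider a sequence of global solutions that are small in $X_p$, whose data are bounded in $\X_p$ and converge as distributions. On bounded time intervals, \eqref{prod} bounds $\partial_ta$ in $L^2B^{d/p-1}$ and $\partial_tu$ in $L^1B^{d/p-1}$. In particular, $u$ is bounded in $\widetilde L^\infty B^{d/p-1}$ there. Also $u^h$ is bounded in $L^bB^\sigma$ for some $b>2$ and $\sigma>0$.

By the Aubin-Lions lemma, a subsequence converges in $L^2_{\rm loc}$, and we can pass to the limit in the weak form of \eqref{CNS}. The bounds pass to the limit by Fatou's lemma. Each dyadic block of the limit is continuous in time, so the $\widetilde L^\infty$ bounds give continuity in $\X_p$. The limit is therefore a solution with the limiting data.

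Given data as in Theorem \ref{thm1}, put
\[
(a_0^n,m_0^n)=\omega(x/R_n)\sum_{|k|\le n}\hP_k(a_0,m_0),\qquad u_0^n=m_0^n/(1+a_0^n).
\]
Here $\omega$ is real, $\widehat\omega\in C_c^\infty$, $\omega(0)=1$, and $R_n\to\infty$ rapidly. These are Schwartz data which satisfy \eqref{data} uniformly and converge in $\X_p$. Steps 1 and 2 and compactness give the required solution. It is unique by \cite{D14}. \qed

\section{Proof of Theorem \ref{thm2}}

In this section $\gamma\in\{0,1\}$, $\lambda>0$ is small, and $I_\lambda=[\lambda^{-2},2\lambda^{-2}]$. The two values of $\gamma$ correspond to a wave which focuses once, and to a wave which stays focused throughout $I_\lambda$.

\begin{proposition}\label{focus}
Let $2\le q\le p<2d$. There are $\eta,c,\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$ and $A>0$ satisfy $A\lambda^{(d-1)/4}\le\eta$. Then there are Schwartz data of each of the kinds
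\begin{itemize}
\item[(I)] $a_0=0$, $u_0^\ell=0$, $\widehat{u_0}$ is supported in a fixed annulus, and $\|u_0\|_p\les A\lambda^{-\sigma_\gamma(p/2)/2}$;
\item[(II)] $u_0=0$, $\widehat{a_0}$ is supported in $\{\lambda\le|\xi|\le2\lambda\}$, and $\|a_0\|_q\les A^2\lambda^{1-\sigma_\gamma(q)}$,
\end{itemize}
such that any corresponding global solution with $\|(a,u)\|_{X_p}\le\eta$ satisfies
\[
\|m(\lambda^{-2})\|_{\dot B^{-1}_{\infty,\infty}}\ge cA^2\quad\text{if }\gamma=0,\qquad
\|u\|_{L^2(I_\lambda;L^\infty)}\ge cA^2\quad\text{if }\gamma=1.
\]
\end{proposition}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$. For a function $\Theta(t)$, write
\[
[\Theta]=|\Theta(\lambda^{-2})|\quad\text{if }\gamma=0,\qquad[\Theta]=\lambda\|\Theta\|_{L^2(I_\lambda)}\quad\text{if }\gamma=1.
\]
By Bernstein's inequality, it suffices to prove $[\Theta]\gtrsim A^2$ for
\[
\Theta(t)=\lambda^{-2}\big(\psi(D/\lambda)\Div m\big)(t,0).
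\]
Put $\zeta=A\lambda^{(d-1)/4}$, $V=\lambda^{-(2d-1+\gamma)}$ and $\mathcal E=\zeta^2V^{1/2}$.

\smallskip
{\bf Step 1. The profile.} In cases (I) and (II) respectively, let $k_t$ be the real, even kernel with symbol
\[
\psi(|\xi|/\lambda)\frac{\xi_2^2}{\lambda^2}e^{-t|\xi|^2/2}\cos t|\xi|,\qquad
\psi(|\xi|/\lambda)^2\frac{|\xi|}\lambda e^{-t|\xi|^2/2}\sin t|\xi| .
\]
We construct a real $\varphi\in C_c^\infty$ with
\begin{equation}\label{profile}
|\varphi|+\lambda^{-1}|\nabla\varphi|\les1,\qquad|\operatorname{supp}\varphi|\les V,\qquad\Big[\int k_t\varphi^2\Big]\gtrsim\lambda^{-\frac{d-1}2}.
\end{equation}
For $t\in I_\lambda$ we have $\|k_t\|_2\sim\lambda^{d/2}$ and $\|\partial_tk_t\|_2\les\lambda^{1+d/2}$. As in \eqref{kernel}, the function $h_t=\lambda^{-(3d-1)/2}k_t$ satisfies
\[
|h_t|+\lambda^{-1}|\nabla h_t|\les\jb{\lambda(|x|-t)}^{-M}.
\]
Let $\chi_t$ be a smooth cutoff at scale $\lambda^{-1}$, equal to $1$ for $||x|-t|\le L/\lambda$ and to $0$ for $||x|-t|\ge2L/\lambda$. For a large fixed $L$,
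\[
\int k_t\,\chi_\tau^2h_\tau\gtrsim\lambda^{-\frac{d-1}2}\qquad\text{whenever }t,\tau\in I_\lambda,\ |t-\tau|\le c/\lambda.
\]
For $t=\tau$ this follows from the decay of $h_\tau$. It extends to nearby $t$ by the bound on $\partial_tk_t$.

If $\gamma=0$, take the single time $t_1=\lambda^{-2}$. If $\gamma=1$, take $\sim\lambda^{-1}$ times $t_n\in I_\lambda$, separated by $5L/\lambda$. Averaging the square over all choices of signs, we find $\epsilon_n=\pm1$ with
\[
\Big[\int k_t\sum_n\epsilon_n\chi_{t_n}^2h_{t_n}\Big]\gtrsim\lambda^{-\frac{d-1}2}.
\]
The sum equals $(\varphi_+^2-\varphi_-^2)/4$, where $\varphi_\pm=\sum_n\chi_{t_n}(1\pm\epsilon_nh_{t_n})$. Hence one of $\varphi_\pm$ satisfies \eqref{profile}.

\smallskip
{\bf Step 2. The data.} Let $\Lambda=2^{j_0+3}$. Let $\Pi$ have a smooth, real, even symbol, equal to $1$ near $\pm\Lambda e_1$ and supported in $\{\Lambda/2\le|\xi|\le2\Lambda\}$. We take
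\[
\text{(I)}\quad u_0=\zeta\,\Pi\mathbb P\big(\varphi\cos(\Lambda x_1)e_2\big),\qquad\qquad
\text{(II)}\quad a_0=\zeta^2\lambda\,\psi(D/\lambda)(\varphi^2).
\]
The stated bounds on the data follow from \eqref{profile}.

Let $\bar u=e^{\mu t\Delta}u_0$, which vanishes in case (II). This field and its derivatives are $O(\zeta e^{-ct})$ in $L^\infty$ and $O(\zeta V^{1/2}e^{-ct})$ in $L^2$. In case (I), freezing the symbol at $\pm\Lambda e_1$ gives
\[
\|\bar u(t)-\zeta e^{-\mu\Lambda^2t}\varphi\cos(\Lambda x_1)e_2\|_2\les\zeta e^{-ct}\|\nabla\varphi\|_2 .
\]
Also $\|(\varphi^2\cos2\Lambda x_1)^\ell\|_2\les\|\nabla(\varphi^2)\|_2$. Therefore, in case (I),
\begin{equation}\label{stress}
\big\|\big(\bar u\otimes\bar u-\tfrac12\zeta^2e^{-2\mu\Lambda^2t}\varphi^2e_2\otimes e_2\big)^\ell\big\|_{L^1L^2}\les\lambda\mathcal E.
\end{equation}

\smallskip
{\bf Step 3. The remainder.} Suppose $\|(a,u)\|_{X_p}\le\eta$. By uniqueness and the continuation criterion in Section \ref{secproof}, the solution is smooth. We claim that $\widetilde F=(F_1-\bar u\otimes\bar u,F_2)$ satisfies
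\begin{equation}\label{rem}
\|\widetilde F\|_{L^1L^2}\les\eta\mathcal E.
\end{equation}
The field $z=u-\bar u$ solves
\[
\rho(\partial_tz+u\cdot\nabla z)-\mathcal Az+\nabla P(\rho)=-a\,\partial_t\bar u-\rho(z+\bar u)\cdot\nabla\bar u .
\]
Let $H(\rho)=\rho\int_1^\rho(P(y)-P(1))y^{-2}dy\sim a^2$. Since $\Div\bar u=0$, testing with $z$ gives
\[
\frac d{dt}\int\Big(\frac\rho2|z|^2+H(\rho)\Big)+c\|\nabla z\|_2^2\les e^{-ct}\big(\|(a,z)\|_2^2+\mathcal E\|z\|_2\big).
\]
Initially $z=0$ and $\|a_0\|_2\les\lambda\mathcal E$. Hence
\[
\|(a,z)\|_{L^\infty L^2}+\|\nabla z\|_{L^2L^2}\les\mathcal E.
\]

At low frequency the symbol of $G(t)$ is $O(e^{-ct|\xi|^2})$. By Plancherel's theorem,
\[
\|U^\ell\|_{L^2L^2}\les\lambda^{-1}\|a_0\|_2+\|F\|_{L^1L^2}\les\mathcal E+\|\widetilde F\|_{L^1L^2}.
\]
We have $z=m^\ell-(au)^\ell+z^h$ and $\|au\|_{L^2L^2}\les\eta\mathcal E$, so $z$ obeys the same bound as $U^\ell$. Moreover,
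\[
|\widetilde F|\les|\bar u|(|a|+|z|)+|a^h|^2+|a^\ell|^2+|z|^2 .
\]
Here $\bar u$ and $a^h$ are $O(\eta)$ in $L^1L^\infty$, while $a^\ell$ and $z$ are $O(\eta)$ in $L^2L^\infty$. Thus
\[
\|\widetilde F\|_{L^1L^2}\les\eta\big(\mathcal E+\|\widetilde F\|_{L^1L^2}\big)
\]
on every interval $[0,T]$, and \eqref{rem} follows.

\smallskip
{\bf Step 4. The main term.} A part $f$ of $F$ in Duhamel's formula contributes to $[\Theta]$ at most
\[
C\lambda^{\frac{d+\gamma}2}\|f^\ell\|_{L^1L^2}=CA^2\mathcal E^{-1}\|f^\ell\|_{L^1L^2}.
\]
For $\gamma=0$ this is Bernstein's inequality. For $\gamma=1$ we use \eqref{factor} and the estimate
\[
\sup_x\|e^{itD}g(x)\|_{L^2_t}\les\lambda^{\frac{d-1}2}\|g\|_2
\]
for $g$ of frequency $\sim\lambda$, which follows from Plancherel's theorem in $t$. Hence the errors \eqref{stress} and \eqref{rem} contribute $O((\lambda+\eta)A^2)$.

For $|\xi|\sim\lambda$ and $0\le t\le2\lambda^{-2}$, the formula for $\lambda_\pm$ shows that a free solution satisfies
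\[
\widehat{\Div m}(t)=e^{-t|\xi|^2/2}\Big((\cos t|\xi|+O(\lambda))\,\widehat{\Div m}(0)+|\xi|(\sin t|\xi|+O(\lambda))\,\widehat a(0)\Big).
\]
A time delay $\tau$ changes the first coefficient by $O(\lambda\tau)$. So the remaining part of $\Theta(t)$, for $t\in I_\lambda$, equals
\[
c_1\zeta^2\int k_t\varphi^2+O(\lambda^{1+\frac d2}\mathcal E),
\]
where $c_1=(4\mu\Lambda^2)^{-1}$ in case (I) and $c_1=1$ in case (II). The last error is $O(\lambda^{1/2}A^2)$. By \eqref{profile},
\[
[\Theta]\ge\big(c-C\eta-C\lambda^{1/2}\big)A^2 .
\]
We conclude by taking $\eta$ and $\lambda_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Suppose first that $s>\frac{2d}q-\frac{d+1}2=\sigma_1(q)-1$. Decreasing $s$, we may assume $s\le d/q$. The data (II) with $\gamma=1$ then have $\delta\les A^2\lambda^{s+1-\sigma_1(q)}$. We fix $A$ with $cA^2>\eta$ and let $\lambda\to0$.

Now suppose $p\ge p^*$, so that $p>8$ and $\sigma_1(p/2)\le0$. Let $J$ be large, $A=J^{-1/5}$, and $\lambda_j=2^{-j}\lambda_0$ for $1\le j\le J$. Let $u_0^j$ be the data (I) with $\gamma=1$ and $\lambda=\lambda_j$. Consider
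\[
a_0=0,\qquad u_0=\sum_{j=1}^Ju_0^j(\cdot-jRe_1).
\]
For large $R$ we have $\delta\les\|u_0\|_p\les J^{1/p-1/5}$, which tends to $0$ as $J\to\infty$.

Suppose that, along a sequence $R\to\infty$, these data have global solutions with $\|(a,u)\|_{X_p}\le\eta$. Translate by $jRe_1$ and apply the compactness argument of Section \ref{secproof}. Along a common subsequence we obtain, for each $j$, a global solution $(a^j,u^j)$ with data $(0,u_0^j)$ and norm at most $\eta$. The intervals $I_{\lambda_j}$ are disjoint. By lower semicontinuity and Proposition \ref{focus},
\[
\eta^2\ge\sum_{j=1}^J\|(u^j)^\ell\|^2_{L^2(I_{\lambda_j};L^\infty)},
\qquad
C\eta^2\ge\sum_{j=1}^J\|u^j\|^2_{L^2(I_{\lambda_j};L^\infty)}\ge c^2JA^4=c^2J^{1/5}.
\]
This is impossible for large $J$.

(2) Suppose $p>p_*$. Choose $p_1\le p$ with $p_*<p_1<p^*$, and take the data (I) with $\gamma=0$ and exponent $p_1$. For fixed $A$ they tend to zero in $\X_{p_1}\subset\X_p$ as $\lambda\to0$, because $\sigma_0(p_1/2)<0$. By Theorem \ref{thm1}, the solutions are global and satisfy $\|(a,u)\|_{X_{p_1}}\le\eta$ for small $\lambda$. By Proposition \ref{focus} and \eqref{prod}, at $t=\lambda^{-2}$,
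\[
cA^2\le\|m(t)\|_{\dot B^{-1}_{\infty,\infty}}\les\big(1+\|a(t)\|_{\dot B^{d/p}_{p,1}}\big)\|u(t)\|_{\dot B^{d/p-1}_{p,1}} .
\]
Since $A$ is arbitrary, the claim follows.

Finally, suppose $p\le p_*$ and $s>s_*(q)$. Decreasing $s$, we may assume $s<s^*(q)<d/q$. The data (II) with $\gamma=0$ have $\delta\les A^2\lambda^{s-s_*(q)}\to0$. Theorem \ref{thm1} applies to them, and we conclude in the same way.
\end{proof}

\end{document}
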